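\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\hT}{{\rm T}}
\newcommand{\hR}{{\rm R}}
\newcommand{\ep}{\epsilon}
\newcommand{\by}{{\mathbf y}}

\title{The Lerch Zeta Function and Two Hecke Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lagarias and Li characterized the two-dimensional Lerch eigenspaces by
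twisted-periodicity, continuity, integrability up to the boundary of the unit
square, and eigenvalue equations for all the two-variable Hecke operators
$\hT_m$. We show that two operators with multiplicatively independent indices
suffice, and that the only regularity needed of a measurable function is
integrability near a single point. The eigenvalues need not be prescribed.
The result is sharp: every finite family of Hecke operators has further
measurable eigenfunctions, and in the critical strip these can be taken in
$L^q$ for all $q<1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $e(u)=e^{2\pi iu}$. For $0<a,c<1$ the \emph{Lerch zeta function}
\[
\zeta(s,a,c)=\sum_{l=0}^\infty e(la)(l+c)^{-s}
\]
converges when $\Re(s)>0$ and continues to an entire function of $s$. It is an
eigenfunction, with eigenvalue $m^{-s}$, of the \emph{two-variable Hecke operator}
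\[
\hT_mF(a,c)=\frac1m\sum_{k=0}^{m-1}F\Big(\frac{a+k}m,\,mc\Big).
\]
This paper asks how little must be assumed of an eigenfunction before it is
forced to be a combination of Lerch zeta functions.

\subsection{Hecke operators and function spaces}

A function on $\RR^2$ is \emph{twisted-periodic} if
\[
F(a+1,c)=F(a,c),\qquad F(a,c+1)=e(-a)F(a,c).
\]
Let $\sM$ be the space of all measurable twisted-periodic functions, identified
when equal almost everywhere. Every measurable function on $\Box=[0,1]^2$
extends uniquely to an element of $\sM$. The $\hT_m$ act on $\sM$, and so does
the operator $\hR F(a,c)=e(-ac)F(1-c,a)$. Put
\[
L_s^\pm(a,c)=\zeta(s,a,c)\pm e(-a)\zeta(s,1-a,1-c).
\]
The \emph{Lerch eigenspace} $\sE_s$ is the span of $L_s^\pm$ and $\hR L_{1-s}^\pm$.
By \cite[Theorems 2.2 and 2.3]{LL4}, for every $s\in\CC$ it has dimension two,
its members are real-analytic on $(\RR\smallsetminus\ZZ)^2$, each $\hT_m$ acts
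on it as $m^{-s}$, and $\hR\sE_s=\sE_{1-s}$.

\subsection{Motivation and results}

The main theorem of Lagarias and Li \cite[Theorem 6.2]{LL4} is a converse. It
places a continuous twisted-periodic function $F$ on $(\RR\smallsetminus\ZZ)^2$
in $\sE_s$ under two assumptions. The first is that $\hT_mF=m^{-s}F$ for all
$m\ge1$. The second is that $\Re(s)>0$ and every $F(\cdot,c)$ lies in $L^1(0,1)$,
with Fourier coefficients continuous in $c$, or else that $\Re(s)<1$ and the
corresponding condition holds on vertical lines. The second assumption restricts
$F$ at the boundary of the square, where the Lerch functions are singular. It has
no counterpart in the one-variable theorem of Milnor \cite[Theorem 1]{Mi83} that
served as their model.

We remove that assumption, weaken continuity to integrability on one open set,
and use only two operators. One would then like to assume measurability alone.
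We show that this is impossible for any finite family of operators.

\subsection{Related work}

Besides \cite{LL4}, the closest result is that of Lagarias
\cite[Theorem 9.9]{Lag}. He showed that the tempered distributions satisfying all
the eigenvalue equations form a two-dimensional space, by using the Weil--Brezin
(Zak) transform to turn the $\hT_m$ into dilations. The functions considered here
need not define distributions, even inside the open square. Most of our work goes
into proving enough integrability to take Fourier coefficients. From that point
we follow the method of \cite{LL4}.

Our dynamical input is Furstenberg's theorem on closed invariant subsets of the
circle \cite{Fu67}. The idea of setting many translates of a function against a
dimension bound goes back to Amrein and Berthier \cite{AB77}. Our use of it to
produce a recurrence resembles the construction of annihilating polynomials by
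Kari and Szabados \cite{KS}. The counterexamples exploit the fact that Fourier
coefficients are not continuous on $L^q$ for $q<1$, a theme of de Leeuw
\cite{dL76} and, for convergence in measure, of the theory of Menshov spectra
\cite{KO01}. The device of moving a frequency onto a punctured arithmetic
progression inside a small set appears in Malykhin \cite[Theorem 5.3]{Mal}.

\section{Main Results}

\subsection{Eigenfunction characterization of Lerch eigenspaces}

Integers $m,n\ge2$ are \emph{multiplicatively independent} if $\log m/\log n$ is
irrational. In Section \ref{sec6} we prove the following.

\begin{theorem}\label{thA}
{\rm (Characterization by Two Operators)}
Let $m,n\ge2$ be multiplicatively independent and let $\lambda,\mu\in\CC$.
Suppose that a nonzero $F\in\sM$ satisfies
\begin{itemize}
\item[(1)] $\hT_mF=\lambda F$ and $\hT_nF=\mu F$;
\item[(2)] $F$ is integrable on some nonempty open subset of $\RR^2$.
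\end{itemize}
Then $(\lambda,\mu)=(m^{-s},n^{-s})$ for a unique $s\in\CC$, and $F\in\sE_s$.
\end{theorem}

A special case is an analogue of Milnor's theorem with no condition at the boundary.

\begin{coro}
For every $s\in\CC$, the continuous twisted-periodic functions on
$(\RR\smallsetminus\ZZ)^2$ with $\hT_2F=2^{-s}F$ and $\hT_3F=3^{-s}F$ are exactly
the members of $\sE_s$.
\end{coro}

\subsection{Sharpness}

Independence of the indices is necessary: if $m,n$ are powers of $b$, then all
the spaces $\sE_{s+2\pi ik/\log b}$, $k\in\ZZ$, give the same two eigenvalues.
The next result, proved in Section \ref{sec7}, shows that condition (2) cannot be
dropped, and that $L^1$ in it cannot be replaced by any $L^q$ with $q<1$.

\begin{theorem}\label{thB}
{\rm (Nonintegrable Eigenfunctions)}
Let $\sP$ be a finite nonempty set of primes and let $s\in\CC$. The space
\[
\{F\in\sM:\ \hT_pF=p^{-s}F\text{ for all }p\in\sP\}
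\]
is infinite-dimensional. If $0<\Re(s)<1$, so is its intersection with
$\bigcap_{0<q<1}L^q(\Box)$.
\end{theorem}

\subsection{Unique continuation}

Theorem \ref{thA} rests on a statement about arbitrary functions on
$\TT=\RR/\ZZ$. Fix nonempty open arcs $I,J\subset\TT$ and $c\in\RR$. For an
integer $j\ge1$, say that $w:\TT\to\CC$ satisfies the \emph{gap condition at
level $j$} if
\begin{equation}\label{gap}
\sum_{k=0}^{j-1}e(-xk/j)\,w(a+k/j)=0
\qquad\text{whenever } ja\in I,\ \ x\in\ZZ,\ \ \frac{x+c}j\in J.
\end{equation}
Let $\Gamma_+=\{m^un^v:u,v\ge0\}$. Sections \ref{sec4} and \ref{sec5} prove the
following.

\begin{theorem}\label{thC}
{\rm (Unique Continuation)}
Let $m,n\ge2$ be multiplicatively independent. If $w:\TT\to\CC$ vanishes on $I$
and satisfies the gap condition at every level $j\in\Gamma_+$, then $w(a)=0$ for
every irrational $a$.
\end{theorem}

\noindent{\bf Notation.}
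For real $u$, $\|u\|$ is the distance to $\ZZ$. We write $|E|$ for Lebesgue
measure, $\EE$ for an average over a finite family, and $v_p$ for the $p$-adic
valuation.

\section{Hecke Operators on Measurable Functions}\label{sec3}

The identities $\hT_j\hT_{j'}=\hT_{jj'}$ and
\begin{equation}\label{inv}
\hT_j^{-1}F(a,c)=j\,\hR\hT_j\hR^{-1}F(a,c)
=\sum_{l=0}^{j-1}e(la)F\Big(ja,\frac{c+l}j\Big)
\end{equation}
of \cite[Section 4]{LL4} are rearrangements of finite sums, so they hold on $\sM$.
Hence $r\mapsto\hT_r$ extends to an action of $\QQ_{>0}$. For $r=p/q$ in lowest
terms,
\begin{equation}\label{Tr}
\hT_rF(a,c)=\frac1p\sum_{k=0}^{p-1}\sum_{l=0}^{q-1}
e\Big(\frac{l(a+k)}p\Big)F\Big(\frac{q(a+k)}p,\frac{pc+l}q\Big).
\end{equation}
Suppose that $\hT_jF=\chi(j)F$ with $F\ne0$. Then $\chi(j)\ne0$, and \eqref{inv}
gives
\begin{equation}\label{sym}
\hT_j(\hR F)=(j\chi(j))^{-1}\hR F.
\end{equation}
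Evaluating the eigenvalue equation at $(ja,(c+x)/j)$, for $x\in\ZZ$, gives
\begin{equation}\label{row}
\sum_{k=0}^{j-1}e(-xk/j)F(a+k/j,c)=j\chi(j)\,e(xa)F\Big(ja,\frac{c+x}j\Big).
\end{equation}

We use two further facts. The first is Furstenberg's theorem
\cite[Part IV]{Fu67}; see also \cite{Bo94}. The second follows from the
Vandermonde determinant.
\begin{itemize}
\item[(F)] Let $m,n\ge2$ be multiplicatively independent. A closed proper subset
of $\TT$ that is mapped into itself by multiplication by $m$ and by $n$ is a
finite set of rationals. In particular $\Gamma_+a$ is dense in $\TT$ for
irrational $a$.
\item[(U)] A function on a finite cyclic group with at most $K$ nonzero values
and $K$ consecutive vanishing Fourier coefficients is zero. The same holds with
the roles of values and Fourier coefficients exchanged.
\end{itemize}

\section{A Dimension Bound for the Gap Conditions}\label{sec4}

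\subsection{The finite problem}

Assume, as we may, that $n<m$. We restrict functions to a finite coset
$X=(a_0+M^{-1}\ZZ)/\ZZ$. The exponentials $e(xa)$, with $x$ running modulo $M$,
form an orthogonal basis of $\ell^2(X)$. A function of $a$ acts on $\ell^2(X)$ by
multiplication, and an $M$-periodic function of $x\in\ZZ$ acts as a Fourier
multiplier. A multiplier of period $j\mid M$ is a combination of translations by
elements of $j^{-1}\ZZ$. It therefore acts separately on each coset of
$j^{-1}\ZZ$ and commutes with functions of $ja$. On $X$, condition \eqref{gap}
reads
\[
1_I(ja)\,\Pi_jw=0,\qquad\text{where }\ \Pi_j=1_J\big((x+c)/j\big).
\]
Let $\sK(H_1,H_2)\subset\ell^2(X)$ be the space defined by these conditions for
$j\in\Gamma_+\cap[H_1,H_2]$. It is understood that $M$ is divisible by every
element of $\Gamma_+$ up to $H_2$. All estimates in this section are uniform in
$M$, $a_0$ and $c$.

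For large real $H$, let $m^u$ and $n^v$ be the least powers of $m$ and $n$ that
are at least $H$. Let $D(H)$ be their greatest common divisor and $N(H)$ their
least common multiple. Then
\[
D(H)\asymp H^{1-\kappa},\qquad N(H)\asymp H^{1+\kappa},\qquad
1-\kappa=\sum_p\min\Big(\frac{v_p(m)}{\log m},\frac{v_p(n)}{\log n}\Big)\log p,
\]
and $\kappa>0$ by independence. Also $D(H)\mid D(H')$ and $N(H)\mid N(H')$ for
$H\le H'$. Put
\[
U(H)=N(H)\ZZ+[0,H],\qquad V(H)=D(H)^{-1}\ZZ+[0,1/H].
\]

\subsection{Levels of comparable size}

\begin{lemma}\label{band}
Given $\ep,\eta>0$, there is $C\ge m$ such that for all large $H$ there are
functions $g(x)$ and $h(a)$, with values in $[0,1]$, having these properties.
\begin{itemize}
\item[(i)] $\|w-gw-hw\|\le\eta\|w\|$ for all $w\in\sK(H,CH)$.
\item[(ii)] The support of $g$ is covered by at most $H^\ep$ translates of
$U(H)$, and that of $h$ by at most $H^\ep$ translates of $V(H)$.
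\end{itemize}
\end{lemma}

\begin{proof}
Take smooth $\phi,\psi\ge0$ on $\TT$ with integral $1$, supported in $J$ and $I$
respectively. By (F), the points $y$ for which $\phi$ or $\psi$ vanishes on all of
$\Gamma_+y$ lie in $Q^{-1}\ZZ$ for some integer $Q\ge1$. By compactness there are
$\beta>0$ and a set $\Omega=\{m^kn^l:0\le k,l\le k_0\}$ such that
\begin{equation}\label{beta}
\EE_{\gamma\in\Omega}\,\phi(\gamma y)\ge\beta\quad\text{and}\quad
\EE_{\gamma\in\Omega}\,\psi(\gamma y)\ge\beta
\qquad\text{if }\|Qy\|\ge\frac1{2mn}.
\end{equation}
The set $\Omega$ is preserved by $\gamma\mapsto\gamma^*/\gamma$, where
$\gamma^*=(mn)^{k_0}$.

For $0\le t\le v$ let $j_t\in\Gamma_+$ be the unique number in $[H,mH)$ that is
$n^t$ times a power of $m$. Then $j_0=m^u$, $j_v=n^v$, and $mj_{t+1}=n_tj_t$ with
$n_t\in\{n,mn\}$. Let $\Lambda(H)$ be the family of all $\gamma j_t$ with
$\gamma\in\Omega$, counted with multiplicity, and put
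\[
A_H(x)=\EE_{j\in\Lambda(H)}\,\phi\big((x+c)/j\big),\qquad
B_H(a)=\EE_{j\in\Lambda(H)}\,\psi(ja).
\]

\emph{Step 1: The averages are rarely small.}
Let $\alpha=\beta\theta\le\frac12$, with $\theta>0$ small, and suppose that
$B_H(a)<\alpha$. Let $y_t\in[-\frac12,\frac12)$ represent $Qj_ta$. By
\eqref{beta}, $|y_t|<1/(2mn)$ for all but $\theta(v+1)$ indices $t$. The integers
$my_{t+1}-n_ty_t$ have size at most $mn$, and at most $2\theta(v+1)$ of them are
nonzero. Fix $\theta$ so small that there are at most $H^{\ep/2}$ such integer
sequences for large $H$.

If $a,a'$ give the same sequence, then $y_t-y_t'=j_t\xi$ for some $|\xi|\le1/H$.
Thus $j_t(Q(a-a')-\xi)\in\ZZ$ for $t=0$ and $t=v$, which gives
$Q(a-a')\in\xi+D(H)^{-1}\ZZ$. So $\{B_H<\alpha\}$ is covered by $O(H^{\ep/2})$
translates of $V(H)$.

If $A_H(x)<\alpha$, let $y_t$ represent $Q(x+c)/(\gamma^*j_t)$ and use the
integers $my_t-n_ty_{t+1}$. If $x,x'$ give the same sequence, then
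$y_t-y_t'=\xi/j_t$ with $|\xi|\le mH$, and $Q(x-x')/\gamma^*\in\xi+N(H)\ZZ$. So
$\{A_H<\alpha\}$ is covered by $O(H^{\ep/2})$ translates of $U(H)$.

\emph{Step 2: Almost orthogonality.}
Take an integer $r$ and a real number $\rho$, both large. For $1\le i\le r$ write
$\Lambda_i,A_i,B_i$ for the objects attached to $\rho^iH$, and set
\[
C_i=\EE_{j\in\Lambda_i}\big(\phi((x+c)/j)-1\big)\big(\psi(ja)-1\big).
\]
Here $o(1)$ will denote a quantity that tends to zero when first $H\to\infty$ and
then $\rho\to\infty$, with $r$ fixed. We claim that, in operator norm,
\begin{equation}\label{orth}
\|(1-A_i)(1-B_{i'})\|=o(1),\qquad\|C_i^*C_{i'}\|=o(1)\qquad(i<i').
\end{equation}

Suppose unitary operators satisfy $W_jW'_{j'}=\omega(j,j')W'_{j'}W_j$. Applying
Cauchy--Schwarz in $j'$ to $\EE_{j'}W'_{j'}\,\EE_j\,\omega(j,j')W_jw$ and expanding
the square gives
\begin{equation}\label{CS}
\big\|\EE_jW_j\cdot\EE_{j'}W'_{j'}\big\|^2\le
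\EE_{j_1,j_2}\big|\EE_{j'}\,\omega(j_1,j')\overline{\omega(j_2,j')}\big|.
\end{equation}
The Fourier series of $\phi-1$ and $\psi-1$ converge absolutely and have no
constant term, so it suffices to treat one term of each at a time. As operators,
\[
e\big(k(x+c)/j\big)\,e(lj'a)=e(klj'/j)\,e(lj'a)\,e\big(k(x+c)/j\big).
\]
In both parts of \eqref{orth}, with $j\in\Lambda_i$ and $j'\in\Lambda_{i'}$, we
therefore have
\[
\omega(j,j')=e(k_1j'/j+k_2j/j')=e(k_1j'/j)+O(1/\rho)
\]
for fixed integers $k_1\ne0$ and $k_2$. Now $\log_m(j_t/H)$ is the fractional part
of $t\log_mn-\log_mH$. By Weyl's theorem, as $H\to\infty$ the numbers $j/H$, for
$j\in\Lambda(H)$, become distributed according to a fixed absolutely continuous
probability measure $\nu$ with compact support in $(0,\infty)$. The upper limit of
the right side of \eqref{CS} is thus at most
\[
\iint\big|\widehat\nu\big(k_1\rho^{i'-i}(y_1^{-1}-y_2^{-1})\big)\big|
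\,d\nu(y_1)\,d\nu(y_2)+O(1/\rho).
\]
This tends to zero as $\rho\to\infty$, by the Riemann--Lebesgue lemma. This proves
\eqref{orth}.

\emph{Step 3: Construction of $g$ and $h$.}
By \eqref{orth}, $\|r^{-1}\sum_iC_i\|\le O(r^{-1/2})+o(1)$, with implied constant
depending only on $\phi,\psi$. Let $C=m\gamma^*\rho^r$ and let $w\in\sK(H,CH)$ be a
unit vector. The gap conditions give $C_iw=(1-A_i-B_i)w$. Sum over $i$ and discard
the terms $1-A_r$ and $1-B_1$, each of which is at most $1$. This gives
\begin{equation}\label{lower}
\frac1r\sum_{i<r}\big\langle\big((1-A_i)+(1-B_{i+1})\big)w,w\big\rangle
\ge1-O(r^{-1/2})-o(1).
\end{equation}
Let $g_i$ be the indicator of $\{A_i<\alpha\}$ and let
$g_i'=\min(\max(1-A_i,0),1-\alpha)$. Then $1-A_i\le g_i'+\alpha g_i$, and both
$g_i$ and $g_i'$ are at most $2|1-A_i|$. Define $h_i,h_i'$ in the same way from
$B_{i+1}$. By \eqref{orth}, $\|g_ih_i\|$ and $\|g_i'h_i'\|$ are $o(1)$.

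Operators with $0\le S,S'\le\tau$ satisfy $\|S+S'\|^2\le\tau\|S+S'\|+2\|SS'\|$.
Hence $\|g_i+h_i\|\le1+o(1)$ and $\|g_i'+h_i'\|\le1-\alpha+o(1)$. Put
$g=r^{-1}\sum_{i<r}g_i$ and $h=r^{-1}\sum_{i<r}h_i$. Then \eqref{lower} yields
\[
\langle(g+h)w,w\rangle\ge1-O(\alpha^{-1}r^{-1/2})-o(1),
\qquad\|g+h\|\le1+o(1).
\]
So $\|w-(g+h)w\|^2\le O(\alpha^{-1}r^{-1/2})+o(1)$. Fixing $r$ and then $\rho$
gives (i). With these fixed, $U(\rho^iH)$ and $V(\rho^iH)$ are covered by boundedly
many translates of $U(H)$ and $V(H)$ respectively, so Step 1 gives (ii).
\end{proof}

\subsection{Levels of different sizes}

\begin{prop}\label{dim}
{\rm (Dimension Bound)}
Let $i_1>i_0\ge2/\kappa$ be integers. There is $C\ge1$ such that for all large $H$,
\[
\dim\sK(H^{i_0},CH^{i_1})\le MH^{i_0-i_1-1}.
\]
\end{prop}

\begin{proof}
For $i_0\le i\le i_1$, let $g_i,h_i$ now denote the functions given by Lemma
\ref{band} at height $H^i$, with $\ep=\kappa/(4i_1^2)$ and $\eta=2^{-i_1-2}$. Write
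$D_i=D(H^i)$ and $N_i=N(H^i)$, so that $D_i\ll H^{i-2}$ and $N_i\gg H^{i+2}$. Since
$\|g_i+h_i\|\le2$, every $w$ in the space $\sK$ of the statement satisfies
\begin{equation}\label{prod}
\|w-(g_{i_0}+h_{i_0})\cdots(g_{i_1}+h_{i_1})w\|\le\tfrac14\|w\|.
\end{equation}

We show that $\|g_ih_{i+1}\|\to0$. Let $\Pi(x)$ be the indicator of a translate of
$U(H^i)$, and $\Pi'(a)$ that of a translate of $D_i^{-1}\ZZ+[0,H^{-i-1}]$. Decompose
$\ell^2(X)$ according to the coset of $a$ modulo $N_i^{-1}\ZZ$ and the class of $x$
modulo $D_i$. Both projections preserve each summand, which has dimension $N_i/D_i$.
There they have ranks $O(H^i/D_i)$ and $O(N_iH^{-i-1})$, and they are diagonal in two
orthonormal bases whose mutual inner products have modulus $(D_i/N_i)^{1/2}$. The
Hilbert--Schmidt norm on each summand gives $\|\Pi\Pi'\|^2\ll1/H$. Now $g_i^2$ is
bounded by a sum of at most $H^{i_1\ep}$ projections $\Pi$, and $h_{i+1}^2$ by a sum
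of at most $H^{i_1\ep}D_{i+1}/D_i$ projections $\Pi'$. Hence
\[
\|g_ih_{i+1}\|^2\le\sum_{\Pi,\Pi'}\|\Pi\Pi'\|^2\ll H^{2i_1\ep-\kappa}\to0.
\]

Expand the product in \eqref{prod} and drop the words that contain some
$g_ih_{i+1}$. What remains is
\[
S=\sum_{i=i_0-1}^{i_1}h_{i_0}\cdots h_i\,g_{i+1}\cdots g_{i_1}.
\]
For large $H$ we have $\|Sw\|\ge\frac12\|w\|$ on $\sK$, so
$\dim\sK\le4\|S\|_{\rm HS}^2$.

An arc of length $H^{-l}$ meets at most one arc of a translate of $V(H^{l+1})$. So
an intersection of translates of $V(H^{i_0}),\dots,V(H^i)$ has density
$O(D_{i_0}H^{-i})$ in $X$. Likewise an interval of length $H^{l+1}$ meets at most one
interval of a translate of $U(H^l)$. So an intersection of translates of
$U(H^{i+1}),\dots,U(H^{i_1})$ has density $O(H^{i+1}/N_{i_1})$ in $\ZZ$. For each
term of $S$ there are at most $H^{i_1^2\ep}\le H^{1/4}$ choices of translates. Since
$\|h(a)g(x)\|_{\rm HS}^2=M\,\EE_a|h|^2\,\EE_x|g|^2$, we obtain
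\[
\|S\|_{\rm HS}^2\ll MH^{1/4}
\Big(\frac{D_{i_0}}{H^{i_1}}+\frac{H^{i_0}}{N_{i_1}}+\frac{D_{i_0}H}{N_{i_1}}\Big)
\ll MH^{i_0-i_1-7/4}.\qedhere
\]
\end{proof}

\section{Recurrences and Unique Continuation}\label{sec5}

\subsection{A continuation lemma}

The following lemma serves as a discrete substitute for analytic continuation.

\begin{lemma}\label{cont}
Let $j,d,K\ge1$, let $z\ne0$, and let the numbers $t_i=t_0z^i$, $0\le i<L$, be
distinct. For $0\le k<j$, let the sequence $y_k$ satisfy
\[
\sum_{l=0}^dP_{k,l}(t_i)\,y_k(i-l)=0,\qquad P_{k,0}(t_i)\ne0\qquad(d\le i<L),
\]
where the $P_{k,l}$ are polynomials of degree at most $K$. Suppose that
$L\ge4j^2Kd$ and that $\sum_ky_k(i)=0$ for $0\le i<4j^2Kd$. Then $\sum_ky_k(i)=0$
for $0\le i<L$.
\end{lemma}

\begin{proof}
For $\ell\ge d$ and $t\in\CC$, let $\sS_\ell(t)$ be the space of $j$-tuples of
sequences of length $\ell$ that have sum zero at every index and satisfy the
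recurrences with $tz^i$ in place of $t_i$. It is defined by a linear system in
$j\ell$ unknowns with coefficients of degree at most $K$ in $t$. By considering a
largest nonzero minor, we see that $\dim\sS_\ell(t)$ equals its minimum value
$\nu_\ell$ for all but at most $j\ell K$ values of $t$.

Call $t$ generic if, for every $i\in\ZZ$, the point $tz^i$ avoids all these
exceptional sets and the zeros of all the $P_{k,0}$. This excludes only countably
many $t$. For generic $t$, the restriction map $\sS_{\ell+1}(t)\to\sS_\ell(t)$ is
injective. As $\nu_d\le jd$, we can fix $\ell\le(j+1)d$ with $\nu_{\ell+1}=\nu_\ell$,
and then this map is bijective. Applying this at $t,tz,tz^2,\dots$ shows that, for
generic $t$, an element of $\sS_\ell(t)$ continued by the recurrences has sum zero at
every index.

Choose $i\le j\ell K$ with $\dim\sS_\ell(t_i)=\nu_\ell$. Since $i+\ell\le4j^2Kd$, the
block of the given sequences at indices $i,\dots,i+\ell-1$ lies in $\sS_\ell(t_i)$.
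The system has constant rank near $t_i$, so this block is a limit of elements of
$\sS_\ell(t)$ with generic $t\to t_i$. The leading coefficients $P_{k,0}$ do not
vanish at the later points $t_{i+\ell},\dots,t_{L-1}$. Hence the continuations
converge to the given sequences, whose sum therefore vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{thC}}

Let $a_0$ be irrational. Fix a power $b$ of $m$ with $b|J|>2$, and define
$\theta\in(0,1]$ by $b^{-\theta}=1-1/b$. Fix integers $i_0\ge2/\kappa$ and $i_*$ with
$\theta(i_*-i_0-1)\ge i_0+1$, and put $i_1=i_0+4i_*$. By (F) there are arbitrarily
large $j_0\in\Gamma_+$ with $j_0a_0\in I$. Take one, define $H$ by $j_0=H^{i_0+1}$,
and restrict $w$ to $X$, with $M$ large and sufficiently divisible.

\emph{Step 1: A recurrence.}
Choose $0<\delta<1$ and nonempty open arcs $I',J'$ whose closed
$\delta$-neighborhoods lie in $I,J$. Let $\sK'$ and $C$ be the space and the constant
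of Proposition \ref{dim} for $I',J'$. Put
\[
K=\lfloor\delta H^{i_0}\rfloor,\qquad
d=\lfloor\delta M/(CH^{i_1})\rfloor\ge1.
\]
For $0\le v\le K$ and $0\le l\le d$, the function $e(va)w(a-l/M)$ belongs to $\sK'$.
Indeed, in \eqref{gap} it replaces $ja$ by $ja-jl/M$ and $x$ by $x-v$, and both $jl/M$
and $v/j$ are at most $\delta$. There are $(K+1)(d+1)\gg MH^{i_0-i_1}$ of these
functions, so they are linearly dependent when $H$ is large. Thus
\begin{equation}\label{rec}
\sum_{l=0}^dP_l(e(a))\,w(a-l/M)=0\qquad(a\in X)
\end{equation}
for polynomials $P_l$ of degree at most $K$, not all zero. After a shift of $a$ we may
assume $P_0\ne0$.

\emph{Step 2: Extending the gap condition to all cosets.}
Let $j\le H^{i_*}$ be a power of $b$. We claim that
\begin{equation}\label{uj}
\Pi_j(w-u_j)=0
\end{equation}
for some $u_j\in\ell^2(X)$ supported on at most $K$ half-open arcs of length $1/j$.

Let $\alpha\in\RR$ represent the left endpoint of $I$, and let
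$\Delta_k=((\alpha+k)/j,(\alpha+k+1)/j]$ for $0\le k<j$. Let $E$ be the set of $k$ for
which $P_0(e(a))$ has a zero on $\Delta_k$. It has at most $K$ elements. For
$a\in X\cap\Delta_0$ form the vector $\mathbf w(a)=(w(a+k/j))_k\in\CC^j$. The operator
$\Pi_j$ acts on these vectors by a matrix independent of $a$. Let
$\mathcal V\subset\CC^j$ be the sum of its kernel and the space of vectors supported
on $E$.

By the gap condition, $\mathbf w(a)\in\mathcal V$ on an initial segment of
$X\cap\Delta_0$ with at least $|I|M/j-1$ points. For large $H$ this number exceeds
$4j^2Kd$, because $j^3Kd\le MH^{-i_*}$. A linear form that annihilates $\mathcal V$
involves only coordinates $k\notin E$. Each of these satisfies \eqref{rec}, with
nonvanishing leading coefficient, as $a$ runs through $X\cap\Delta_0$. By Lemma
\ref{cont}, with $z=e(1/M)$, the form annihilates $\mathbf w(a)$ for every
$a\in X\cap\Delta_0$. So $\mathbf w(a)\in\mathcal V$ for all these $a$, which proves
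\eqref{uj}.

\emph{Step 3: The corrections agree.}
Suppose that $j$ and $bj$ are powers of $b$ in $[H^{i_0+1},H^{i_*}]$. Then
$\Pi_j\Pi_{bj}(u_j-u_{bj})=0$. The set $\{y\in J:by\in J\}$ contains an arc of length
$|J|/b$. Thus the multiplier $\Pi_j\Pi_{bj}$, of period $bj$, equals $1$ on at least
$|J|j-1$ consecutive integers. On each coset of $(bj)^{-1}\ZZ$, the function
$u_j-u_{bj}$ has at most $(b+1)K<|J|j-1$ nonzero values. By (U), $u_j=u_{bj}$. Call the
common function $u$. It is supported on at most $K$ half-open arcs of length at most
$1/j_0$.

\emph{Step 4: Conclusion.}
By \eqref{uj}, each frequency $x$ of $w-u$ satisfies $(x+c)/j\notin J$ for all powers
$j$ of $b$ in $[H^{i_0+1},H^{i_*}]$. Of the $b$ lifts of a class modulo $j$ to a class
modulo $bj$, at least one has $(x+c)/(bj)\in J$. So the number of nonzero Fourier
coefficients of $w-u$ is
\[
\ll MH^{-\theta(i_*-i_0-1)}\le MH^{-i_0-1}.
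\]
On the other hand, $w-u$ vanishes on $I$ outside the arcs that support $u$. It
therefore vanishes at $\gg M/K\ge MH^{-i_0}$ consecutive points of $X$. By (U), $w=u$
on $X$.

In particular $w$ has at most $K$ nonzero values on $(a_0+j_0^{-1}\ZZ)/\ZZ$. Since
$j_0a_0\in I$, the gap condition supplies at least $|J|j_0-1>K$ consecutive vanishing
Fourier coefficients on this coset. A last use of (U) gives $w(a_0)=0$. \qed

\section{Hecke Eigenfunction Characterization of Lerch Eigenspaces}\label{sec6}

Let $F$ be as in Theorem \ref{thA}, and let $\Gamma\subset\QQ_{>0}$ be the group
generated by $m$ and $n$. It is dense in $\RR_{>0}$, and $\hT_rF=\chi(r)F$ for a
homomorphism $\chi:\Gamma\to\CC^*$. By \eqref{sym}, $\hR F$ also satisfies the
hypotheses of the theorem.

\subsection{The singular set}

Let $\Sigma\subset\TT^2$ be the closed set of points that have no neighborhood on which
$|F|$ is integrable. By hypothesis $\Sigma\ne\TT^2$.

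\begin{prop}\label{sing}
There is an integer $Q\ge1$ coprime to $m$ such that every point of $\Sigma$ has a
coordinate in $Q^{-1}\ZZ$.
\end{prop}

\begin{proof}
Given $z_0=(a_0,c_0)\in\Sigma$, choose a linear functional $\ell$ on the vector space of
germs at $z_0$ of measurable functions, such that $\ell$ vanishes on integrable germs
and $\ell(F)=1$. No continuity is required of $\ell$.

\emph{Step 1: Singularities propagate along lines.}
Suppose that $\TT\times\{c_0\}\not\subset\Sigma$. Then $|F|$ is integrable on some open
rectangle $I\times J$ with $c_0\in J$. Define $w(a_0+u)=\ell(F(\cdot+u,\cdot))$ for
$u\in\TT$. This function vanishes on $I$. Replace $a$ by $a+u$ in \eqref{row} and apply
$\ell$. This shows that $w$ satisfies the gap conditions, with $c=c_0$, at all levels in
$\Gamma_+$. As $w(a_0)=1$, Theorem \ref{thC} forces $a_0$ to be rational. The same
argument for $\hR F$ exchanges the two coordinates. Thus, if
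\[
Y_1=\{a:\{a\}\times\TT\subset\Sigma\},\qquad Y_2=\{c:\TT\times\{c\}\subset\Sigma\},
\]
then each $(a,c)\in\Sigma$ has $a\in Y_1$ if $c$ is irrational, and $c\in Y_2$ if $a$ is
irrational.

\emph{Step 2: There are finitely many lines.}
The set $Y_1$ is closed and proper. Let $a\in Y_1$ and take an irrational $c$. By
\eqref{inv}, some point $(ma,(c+l)/m)$ lies in $\Sigma$, so $ma\in Y_1$. Likewise
$na\in Y_1$. By (F), $Y_1$ is finite. The equation $\hT_mF=\lambda F$ shows in the same
way that some $(a+k)/m$ lies in $Y_1$. So multiplication by $m$ permutes $Y_1$, and by
symmetry it permutes the finite set $Y_2$. Both sets therefore lie in $Q^{-1}\ZZ$, with
$Q=m^t-1$ for some $t\ge1$.

\emph{Step 3: There are no other singular points.}
The part of $\Sigma$ outside these lines is countable and locally closed. In particular
$\Sigma$ has measure zero. If that part is nonempty, then by Baire's theorem it contains
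an isolated point $z_0$ of $\Sigma$. Take $\ell$ at this point.

Let $r=p/q$, in lowest terms, be a high power of a fixed element of $\Gamma\cap(1,2)$,
so that $p$ and $q$ are both large. Let $F_{k,l}(a,c)$ be the term with indices $k,l$ in
\eqref{Tr}, including the factor $1/p$. For $x,y\in\ZZ$, twisted-periodicity gives
\[
\chi(r)\,e(qya/p)\,F\Big(a+\frac{px}q,\,c+\frac{qy}p\Big)
=\sum_{k,l}e\Big(\frac{lx}q-\frac{kqy}p\Big)F_{k,l}(a,c).
\]
Applying $\ell$ produces a function $W(x,y)$ on $\ZZ/q\times\ZZ/p$ whose Fourier
coefficients are the numbers $\ell(F_{k,l})$. Identify this group with a grid in $\TT^2$
by $(x,y)\mapsto(px/q,qy/p)$. Then $W(0)\ne0$, and $W$ vanishes at the other grid points
of $(-\eta,\eta)^2$, for some $\eta>0$ independent of $r$. So the translates of $W$ by
grid points of $[0,\eta)^2$ are linearly independent. It follows that $W$ has at least
$\eta^2pq$ nonzero Fourier coefficients.

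However, $\ell(F_{k,l})=0$ unless $(q(a_0+k)/p,(pc_0+l)/q)\in\Sigma$. These points run
over a translated $p\times q$ grid, and the closed null set $\Sigma$ contains only
$o(pq)$ of them. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}

If $|\lambda|\ge1$, then $|m\lambda|^{-1}<1$. By \eqref{sym} and $\hR\sE_s=\sE_{1-s}$, we
may therefore assume $|\lambda|<1$. Choose a power $b$ of $m$ with $|\chi(b)|<\frac12$.
Let $\Omega_\ep$ be the set of points of $\TT$ at distance at least $\ep$ from
$Q^{-1}\ZZ$, and let $0<\delta<1/(2bQ)$. Since $b$ and $Q$ are coprime, each coset of
$b^{-1}\ZZ$ in $\TT$ has at most one point outside $\Omega_\delta$. By Proposition
\ref{sing},
\[
\Phi(\ep)=\iint_{\Omega_\ep\times\Omega_\delta}|F|\,da\,dc<\infty\qquad(\ep>0).
\]
Solve \eqref{row}, with $j=b$, for the term $k=0$. Average over those $x$ modulo $b$ for
which $(c+x)/b\in\Omega_\delta$. There are at least $b-1\ge b/2$ of them, so
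\[
|F(a,c)|\le2|\chi(b)|\sum_{\substack{x\bmod b\\(c+x)/b\in\Omega_\delta}}
\Big|F\Big(ba,\frac{c+x}b\Big)\Big|+\sum_{k=1}^{b-1}|F(a+k/b,c)|.
\]
For $\ep\le\delta$, integrate over $c\in\Omega_\delta$ and
$a\in\Omega_{\ep/b}\smallsetminus\Omega_\delta$. The latter set is mapped injectively
into $\Omega_\ep$ by $a\mapsto ba$, and its translates by $k/b$, $0<k<b$, are disjoint
subsets of $\Omega_\delta$. Hence
\[
\Phi(\ep/b)\le2|\chi(b)|\,\Phi(\ep)+2\Phi(\delta).
\]
So $\Phi$ is bounded. As $\delta$ is arbitrarily small, $F(\cdot,c)\in L^1(\TT)$ for
almost every $c$.

Put $f(x)=\int_0^1F(a,x)\,da$. By twisted-periodicity, the $l$-th Fourier coefficient of
$F(\cdot,c)$ is $f(c+l)$. In particular $f$ is not almost everywhere zero. Integrating
the two eigenvalue equations in $a$ gives $f(rx)=\chi(r)f(x)$ almost everywhere, for
$r=m,n$ and hence for all $r\in\Gamma$.

Dilation is continuous for local convergence in measure. Thus $\chi(r)\to1$ as $r\to1$
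in $\Gamma$. So $\chi$ extends continuously to $\RR_{>0}$, and $\chi(r)=r^{-s}$ for a
unique $s$. Here $\Re(s)>0$ because $|\lambda|<1$. By the same continuity, $|x|^sf(x)$ is
invariant under all positive dilations. Hence
$f(x)=(\alpha_++\alpha_-\operatorname{sgn}x)|x|^{-s}$ almost everywhere, for constants
$\alpha_\pm$.

For $\Re(s)>0$ and $0<c<1$ the series for $\zeta(s,\cdot,c)$ converges in $L^1(\TT)$, by
partial summation. So for almost every $c$, the functions $F$ and
$\alpha_+L_s^++\alpha_-L_s^-$ have the same Fourier coefficients in $a$. They therefore
agree almost everywhere. \qed

\section{Nonintegrable Eigenfunctions}\label{sec7}

We now prove Theorem \ref{thB}. By \eqref{sym} we may assume $\sigma=\Re(s)\ge\frac12$.
In this section $\Gamma$ is the group generated by $\sP$. We put $d=\#\sP$,
$P=\prod_{p\in\sP}p$, and $\langle r\rangle=\max_p|v_p(r)|$ for $r\in\Gamma$. The aim is
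to find $G\ne0$ for which $\sum_{r\in\Gamma}r^s\hT_rG$ converges in measure, even though
$\Gamma$ may accumulate at $1$.

For continuous compactly supported $f$, the Zak transform
$Zf(a,c)=\sum_{l\in\ZZ}f(c+l)e(la)$ lies in $\sM$. It satisfies
\begin{equation}\label{zak}
\hT_rZf=Z[f(rx)],\qquad\|Zf\|_{L^2(\Box)}=\|f\|_2,\qquad
\|Zf\|_{L^1(\Box)}\le\|\widehat f\|_1.
\end{equation}
These follow from direct substitution, Parseval's identity and Poisson summation,
respectively.

\subsection{Small sets containing punctured progressions}

\begin{lemma}\label{nik}
Let $L$ be a large integer and $W=2^{L^2}$. There is a set $S\subset\ZZ/W$ of density at
most $2^{1-L/4}$ with the following property. For each $y\in\ZZ/W$ there is $t(y)$ such
that $y+jt(y)\in S$ for all $0<|j|\le L$.
\end{lemma}

\begin{proof}
Put each point in $S$ independently with probability $2^{-L/4}$. Fix $y$. A given point
lies in $\{y+jt:0<|j|\le L\}$ for at most $2L^2$ values of $t$, so there are at least
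$W/(4L^3)$ pairwise disjoint sets of this form. Each lies in $S$ with probability at
least $W^{-1/2}$. The probability that some $y$ fails is thus at most
$W\exp(-W^{1/2}/(4L^3))<\frac12$. The density bound holds with probability at least
$\frac12$.
\end{proof}

\subsection{An infinite product}

Fix $i_0$ large in terms of $\sP$. For $i\ge i_0$ put
\[
L_i=2^{i!},\qquad W_i=2^{L_i^2},\qquad h_i=L_i^3,\qquad k_i=L_i^4.
\]
Note that $\prod_{l<i}L_l\le L_i^{2/i}$. We describe stage $i$, omitting the index $i$
from these four parameters.

For $p\in\sP$ choose a positive integer $g_p\equiv1\pmod{p^k}$ divisible by
$(P/p)^{h_{i+2}}$. Set
\[
\theta_p=P^h/p^k,\qquad\xi_{i,p}=g_p\theta_p,\qquad
\gamma_p=\xi_{i,p}-\theta_p\in P^h\ZZ.
\]
Take $S$ and $t(\cdot)$ from Lemma \ref{nik}. For each $\by=(y_p)\in(\ZZ/W)^\sP$, the
Chinese remainder theorem gives a positive multiple $N_\by\le P^{h+k}$ of $P^h$ such that
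\[
\|\theta_pN_\by-t(y_p)/W\|\le p^{2h-k}\le1/(LW)\qquad(p\in\sP).
\]
The functions
\[
\beta_\by(c)=\prod_{p\in\sP}\max\big(0,\,1-W\|\gamma_pc-y_p/W\|\big)
\]
form a partition of unity, with at most $2^d$ nonzero terms at each point. The absolute
values of the Fourier coefficients of each $\beta_\by$ have sum at most $1$. Let
$K_L(a)=\sum_{|j|\le L}(1-\frac{|j|}{L+1})e(ja)$ be the Fej\'er kernel, and define
\[
\Psi_i(a,c)=1-\sum_\by\beta_\by(c)K_L(N_\by a).
\]
This function has period $P^{-h_i}$ in each variable, and $|\Psi_i|\le L_i$.

Let $\frac12<q<1$. From $K_L(a)\ll\min(L,L^{-1}\|a\|^{-2})$ we get
$\int_0^1|\Psi_i-1|^q\,da\ll_qL_i^{q-1}$. Since $\sum_iL_i^{2/i+q-1}<\infty$, telescoping
shows that the products $\Psi_{>i}=\prod_{l>i}\Psi_l$ converge almost everywhere and in
$L^q(da)$, and that
\begin{equation}\label{tail}
\sup_c\int_0^1|\Psi_{>i}(a,c)-1|^q\,da\ll_q\sum_{l>i}L_l^{2/l+q-1}\ll_q1.
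\end{equation}
Let $f_{i_0-1}(x)=\max(0,1-|2x-1|)$ and $G=\Psi_{>i_0-1}\,Zf_{i_0-1}\in\sM$. By
\eqref{tail} with $q=\frac23$, we have $G\ne0$ when $i_0$ is large. For each $i\ge i_0$ we
have $G=\Psi_{>i}\,Zf_i$, where
\[
f_i(x)=-\sum_\by\beta_\by(x)\sum_{0<|j|\le L}
\Big(1-\frac{|j|}{L+1}\Big)f_{i-1}(x-jN_\by).
\]
The term $j=0$ has cancelled. By induction, $f_i$ is supported in $[-P^{2k_i},P^{2k_i}]$
and
\begin{equation}\label{fi}
|\{f_i\ne0\}|\le L_i^2,\qquad\|f_i\|_2\le L_i^2,\qquad
\|\widehat f_i\|_1\le\exp(O(L_i^2)).
\end{equation}
Indeed, stage $i$ multiplies these three quantities by at most $2^{d+1}L$, $L$ and $W^dL$,
respectively.

Let $B_i\subset\TT$ be the closed $3/W$-neighborhood of $S/W$, so that
$|B_i|\le12\cdot2^{-L_i/4}$. If $f_i(x)\ne0$, then $x=x'+jN_\by$ with $\beta_\by(x)\ne0$,
$f_{i-1}(x')\ne0$ and $0<|j|\le L$. We have
\[
\xi_{i,p}x=\gamma_px+\theta_px'+j\theta_pN_\by.
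\]
Modulo $1$, the three terms are within $1/W$ of $y_p/W$, $0$ and $jt(y_p)/W$. Hence
$\xi_{i,p}x\in B_i$. The next stage translates by multiples of $P^{h_{i+1}}$, which does
not change $\xi_{i,p}x$ modulo $1$. Thus, for $i>i_0$,
\begin{equation}\label{small}
f_i(x)\ne0\quad\Longrightarrow\quad\xi_{i-1,p}\,x\in B_{i-1}\ \text{ for all }p\in\sP.
\end{equation}

\subsection{Estimates along the Hecke orbit}

For $r\in\Gamma$, let $i=i(r)\ge i_0$ be the least index with
$\langle r\rangle\le h_{i+1}$. Let $\vartheta(x)$ be any finite convex combination of
exponentials $e(\xi x)$ with $\xi\in\RR$. Put
\[
G_{r,\vartheta}=Z[\vartheta(x)f_i(rx)],\qquad
Y_{r,\vartheta}(a,c)=r^s\,\Psi_{>i}(a/r,rc)\,G_{r,\vartheta}(a,c).
\]
Since $\Psi_{>i}$ has period $P^{-h_{i+1}}$ in each variable, \eqref{Tr} and \eqref{zak}
give
\begin{equation}\label{TY}
r^s\,\hT_r\big(e(\nu c)G\big)=Y_{r,\,e(\nu rx)}\qquad(\nu\in\ZZ).
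\end{equation}

\begin{lemma}\label{est}
Let $\frac12<q<1$. Then, with norms taken on $\Box$,
\begin{itemize}
\item[(i)] $\|Y_{r,\vartheta}\|_q\ll_qr^\sigma\|G_{r,\vartheta}\|_1
\le r^\sigma\|\widehat f_i\|_1$;
\item[(ii)] $\sum_{r\in\Gamma}\sup_\vartheta\iint_\Box\min(1,|Y_{r,\vartheta}|^q)<\infty$;
\item[(iii)] if $\sigma<1$, then
$\sum_{r\in\Gamma}\sup_\vartheta\|Y_{r,\vartheta}\|_q^q<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $D=P^{h_{i+1}}/r$, an integer. For fixed $c$, the trigonometric polynomial
$u=G_{r,\vartheta}(\cdot,c)$ has its frequencies in an interval of length
$2P^{2k_i}/r\le D$. Shift them into $[0,D]$, which does not change $|u|$. Bernstein's
inequality then gives
\[
\frac1D\sum_{l=0}^{D-1}|u(a+l/D)|\le\|u\|_1+\|u'\|_1/D\le8\|u\|_1.
\]
The factor $\Psi_{>i}(a/r,rc)$ has period $1/D$ in $a$. So concavity and \eqref{tail} give
$\int_0^1|Y_{r,\vartheta}|^q\,da\ll_q(r^\sigma\|u\|_1)^q$. Integrating in $c$ proves the
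first inequality. The second follows from \eqref{zak}.

(ii), (iii) By (i) we may omit finitely many $r$. So assume $i>i_0$, which means that
$L_i^3=h_i<\langle r\rangle\le h_{i+1}$. The number of $r$ with $\langle r\rangle\le t$
grows polynomially in $t$. It therefore suffices to find bounds that decay faster than
every power of $\langle r\rangle$.

If $r<2^{-\langle r\rangle/2}$, then (i) and \eqref{fi} give
$\|Y_{r,\vartheta}\|_q\ll_q2^{-\langle r\rangle/4}\exp(O(\langle r\rangle^{2/3}))$, which
is such a bound.

If $r\ge2^{-\langle r\rangle/2}$, then the numerator of $r$ is at least
$2^{\langle r\rangle/2}$. Thus $v_p(r)\gg\langle r\rangle>h_i$ for some $p\in\sP$, and so
$v_p(r)\ge k_{i-1}$. By the choice of $g_p$ at stage $i-1$, the number $r\xi_{i-1,p}$ is a
positive integer. Let $E_r\subset\TT$ be the image of $\{x:f_i(rx)\ne0\}$. Both
$G_{r,\vartheta}$ and $Y_{r,\vartheta}$ vanish for $c\notin E_r$. By \eqref{small},
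$r\xi_{i-1,p}E_r\subset B_{i-1}$. Together with \eqref{fi} this gives
\[
|E_r|\le12\cdot2^{-L_{i-1}/4},\qquad r|E_r|\le L_i^2.
\]
Since $\log_2\langle r\rangle\le3(i+1)!=o(L_{i-1})$, the measure $|E_r|$ decays faster than
every power of $\langle r\rangle$. This proves (ii). If $\frac12\le\sigma<1$, then
Cauchy--Schwarz gives
\[
r^\sigma\|G_{r,\vartheta}\|_1\le L_i^2\,r^{\sigma-1/2}|E_r|^{1/2}
\le L_i^3|E_r|^{1-\sigma}\le\langle r\rangle|E_r|^{1-\sigma},
\]
which with (i) proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thB}}

By \eqref{TY} and Lemma \ref{est}(ii), for each $\nu\in\ZZ$ the series
\[
F_\nu=\sum_{r\in\Gamma}r^s\,\hT_r\big(e(\nu c)G\big)
\]
converges absolutely almost everywhere. Reindexing it gives $\hT_pF_\nu=p^{-s}F_\nu$ for
$p\in\sP$. If $\sigma<1$, then (iii) shows that $F_\nu\in L^q(\Box)$ for all $q<1$. It
remains to show that the $F_\nu$ span an infinite-dimensional space.

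We have
\[
\frac1N\sum_{\nu=1}^Ne(-\nu c)F_\nu=\sum_{r\in\Gamma}Y_{r,\vartheta_{r,N}},\qquad
\vartheta_{r,N}(x)=\frac1N\sum_{\nu=1}^Ne\big(\nu(r-1)x\big).
\]
The term $r=1$ equals $G$. For $r\ne1$, $\vartheta_{r,N}\to0$ boundedly almost everywhere
as $N\to\infty$, so the corresponding term tends to zero in measure by \eqref{zak} and (i).
By (ii), the whole sum tends to $G$ in measure.

By (i) and (ii), the family $(F_\nu)$ is bounded in measure. Suppose it lay in a
finite-dimensional space with basis $\Phi_1,\dots,\Phi_t$. Then
$F_\nu=\sum_l\alpha_{\nu,l}\Phi_l$ with bounded coefficients. By Parseval's identity,
$N^{-1}\sum_{\nu=1}^N\alpha_{\nu,l}\,e(-\nu c)\to0$ in $L^2(\TT)$ for each $l$. The averages
above would then tend to zero in measure, contrary to $G\ne0$. \qed

\section{Concluding Remarks}

For a finite family of Hecke operators containing two multiplicatively independent indices,
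Theorems \ref{thA} and \ref{thB} give a dichotomy. A measurable simultaneous eigenfunction
either lies in a Lerch eigenspace or is integrable on no nonempty open set, and both cases
occur for every $s$.

We have not decided whether the second case occurs for the full family
$\{\hT_m:m\ge1\}$. The construction in Section \ref{sec7} depends on the polynomial growth
of a finitely generated abelian group and does not apply to $\QQ_{>0}$.

\end{document}
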